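# A short proof of the finite-sample semiparametric Bernstein–von Mises theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panov and Spokoiny gave a finite-sample Bernstein–von Mises theorem for a marginal posterior in a possibly misspecified model of arbitrary dimension. We give a short proof directly from their moment conditions, with the same exceptional probability and slightly better constants. It uses no chaining, covering numbers or quoted concentration inequalities. The printed statement needs an additive tail term in one inequality, and its side conditions need repair. We prove the repaired theorem and show by examples that the repairs cannot be omitted.

## 1. Introduction

### Known results

The result in question is Theorem 2.1 of Panov and Spokoiny [PS]; we use the numbering of the arXiv version. It bounds the errors in the mean, the covariance and the probabilities of a Gaussian approximation to a marginal posterior. It assumes neither independence, nor concavity, nor a correct model. The random part of the Hessian is controlled only at one point and in one pair of directions at a time.

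The proof in [PS] has two layers.

- Their Theorem 6.1 is not proved there. It collects a uniform quadratic approximation, a global upper function and a deviation bound for the score. These rest on the empirical-process and quadratic-form results of [S12, S13].
- A chain of further statements (6.2–6.6, 6.8, 6.9, 7.1, 7.2 and 7.4) converts these bounds into bounds on the posterior.

To my knowledge, this is the only existing proof under these hypotheses, apart from the companion treatment of the full posterior in [S13]. Later work is sharper or shorter in other settings.

- Spokoiny [S22a, S22b] treats stochastically linear or weakly concave log-likelihoods.
- Katsevich [K] has a short Laplace approximation bound, which assumes uniform local control of the realised Hessian. She obtains the condition $n\gg p^2$ for generalised linear and multinomial models.
- Brunel [B] gives a short asymptotic proof for log-concave posteriors in fixed dimension.
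- Rosa [R] uses Stein's method to bound the bounded-Lipschitz distance for scalar functionals. His bounds involve random quantities that remain to be controlled on a contraction set.

These results do not supply the passage from pointwise to uniform control that the theorem of [PS] requires.

### What is new

We keep the classical split into a local ball and its complement, and replace both layers of the proof.

1. A deterministic inequality, proved by applying Jensen's inequality twice, bounds a supremum by a single exponential average. It gives the local approximation and the tail bound together, with the constant $6$ of [PS].
2. The posterior mean and variance are bounded by three short computations in the full parameter space. The marginal statement follows by projection, with no separate analysis of the nuisance parameter.

We also prove the score bound. The whole proof is Section 3.

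## 2. The theorem

### Setting

Let $L(\upsilon)$ be a random (quasi) log-likelihood on a convex set $\Upsilon\subseteq\mathbb R^p$. Both $L$ and $\mathbb EL$ are $C^2$. Let $\upsilon^*$ maximise $\mathbb EL$, and let $D^2=-\nabla^2\mathbb EL(\upsilon^*)$ be positive definite. The posterior $\Pi$ for the uniform prior has density proportional to $e^{L}$ on $\Upsilon$.

The target is $\theta=J\upsilon$, where $J$ projects onto the first $q$ coordinates. Put
$$\breve D^2=(JD^{-2}J^\top)^{-1},\qquad \theta^\circ=J\upsilon^*+JD^{-2}\nabla L(\upsilon^*).$$
By block inversion, these are the efficient information and the centre $\theta^*+\breve D^{-1}\breve\xi$ of [PS].

We work in the coordinate $u=D(\upsilon-\upsilon^*)$, which ranges over a convex set $U$. Fix $x>0$ and a ball $K=\{|u|\le r_0\}\subseteq U$, and let $\bar r=\sup_U|u|\le\infty$. Write
$$\ell(u):=L(\upsilon)-L(\upsilon^*)=m(u)+\xi\cdot u+R(u),\qquad m=\mathbb E\ell,\quad \xi=\nabla\ell(0).$$
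Then $m$, $\nabla m$, $R$ and $\nabla R$ vanish at $0$, and $\nabla^2m(0)=-I$.

In this coordinate, the conditions of [PS, §2.1] read as follows. Here $B=\nu_0^2D^{-1}V^2D^{-1}$, where $V^2>0$ is the matrix in their condition (ED₀).

- **(ED₀)** $\mathbb Ee^{v\cdot\xi}\le e^{v^\top Bv/2}$ whenever $v^\top Bv\le\nu_0^2g^2$.
- **(ED₂)** $\mathbb E\exp\{\lambda\,v^\top\nabla^2R(u)w\}\le e^{\nu_0^2\omega^2\lambda^2/2}$ whenever $u\in U$, $|u|\le r$, $|v|=|w|=1$ and $|\lambda|\omega\le g(r)$.
- **(L₀)** $\|\nabla^2m(u)+I\|\le\delta$ on $K$.
- **(Lr)** $m(u)\le-b(|u|)\,|u|^2$ on $U$, for a positive measurable function $b$.

We allow $\omega=0$, meaning $R\equiv0$. Their identifiability condition is not needed beyond $D^2>0$. Define
$$z(t)=2\sqrt p+\sqrt{2t},\qquad z_B^2=\operatorname{tr}B+6\|B\|x,$$
$$\rho(r)=6\nu_0\omega\,z\big(x+\log(r/r_0)\big),\qquad \Delta=\big(\delta+\rho(r_0)\big)r_0^2 .$$

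The following side conditions say that $g$ and $r_0$ are large enough. In them, $r$ ranges over all finite $r\in[r_0,\bar r]$, and $\beta=\min(b,\frac12)$.

- **(S1)** $\nu_0g\ge z(x)$ and $\nu_0g(r)\ge z(x+\log(r/r_0))$.
- **(S2)** $r_0\ge4z_B$ and $z_B+\rho(r)\,r\le b(r)\,r/2$.
- **(S3)** $e^{\Delta}T\le2e^{-x}$, where $T$ is the deterministic integral
$$T=(2\pi)^{-p/2}\int_{|u|>r_0}\Big(2+\frac{|u|^2}p\Big)e^{-\frac7{16}\beta(|u|)|u|^2}\,du .$$

**Theorem.** *Under these conditions, the following holds with probability at least $1-4e^{-x}$. The posterior is proper, and the posterior mean $\bar\theta$ and covariance $\mathfrak S^2$ of $\theta$ satisfy*
$$|\breve D(\bar\theta-\theta^\circ)|^2\le4\Delta+7e^{-x},\qquad \|I_q-\breve D\mathfrak S^2\breve D\|\le4\Delta+7e^{-x}.\tag{1}$$
*With $\kappa=2\Delta+2e^{-x}$ and $\gamma\sim N(0,I_q)$, every Borel set $A\subseteq\mathbb R^q$ satisfies*
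$$e^{-\kappa}\,\mathbb P(\gamma\in A)-e^{-x}\ \le\ \Pi\big(\breve D(\theta-\theta^\circ)\in A\big)\ \le\ e^{\kappa}\,\mathbb P(\gamma\in A)+e^{-x}.\tag{2}$$
*For the posterior conditioned on $u\in K$, the upper bound holds without the additive term.*

### Comparison with the printed statement

**Conclusions.** [PS] have $16e^{-x}$ in (1), and $8e^{-x}$ and $5e^{-x}$ in the exponents in (2). Their $\Delta$ is at least ours, because it uses
$$z_{\mathbb H}(x)=z(x)+4p\,g^{-1}(1+x/g^2)$$
in place of $z(x)$. They print the upper bound in (2) without an additive term. In that form it is false (Example A in Section 4).

**Hypotheses.** The statement in [PS] leaves $r_0$ unspecified, and the side conditions appear during the proof. The geometric assumptions on $\Upsilon$ are left tacit. Their proof takes $b$ constant. Letting $u\to0$ in (Lr) then gives $b\le\frac12$, so the first inequality in (S2) follows from the second. Our conditions correspond to theirs as follows.

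- (S1) makes explicit that $g$ must be large, as is assumed in [S13]. The factor $\nu_0^2$ in $B$ is omitted in [PS]; [S13] notes that $\nu_0$ can be absorbed into $V$. Neither this factor nor a lower bound on $g$ can be dropped (Example C).
- (S2) is implied by the radius condition of their Theorem 6.1, once a missing factor $r$ is restored to its stochastic term. Without that factor the posterior can be almost surely improper (Example B). For constant $b$ and $\omega>0$, (S2) allows $\log(\bar r/r_0)$ up to order $(b/\nu_0\omega)^2$. Unbounded sets are covered when $\omega=0$ or $b(r)$ grows fast enough.
- For constant $b$, (S3) follows from
$$br_0^2\ge(2p+4)\log(e/b)+4x+(4\Delta-1)_+ .\tag{3}$$
Their proof assumes more than (3). In §7.5 it requires this inequality without the last term, and Lemma 7.4 requires $\Delta\le\frac14$.

To see that (3) implies (S3), put $\sigma^2=e/b$. Since $\frac7{16}\ge\frac14+\frac1{2e}$, we have $e^{-7b|u|^2/16}\le e^{-br_0^2/4}e^{-|u|^2/(2\sigma^2)}$ outside $K$. Therefore
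$$e^\Delta T\le e^{\Delta-br_0^2/4}\sigma^p(2+\sigma^2)\le e^{1/4-x}(1+2/\sigma^2)\le e^{1/4}(1+1/e)\,e^{-x}<2e^{-x}.$$

In the regular i.i.d. case, $\delta\lesssim r_0/\sqrt n$, $\omega\lesssim1/\sqrt n$ and $r_0^2\asymp p+x$. This gives $\Delta\lesssim\sqrt{(p+x)^3/n}$, as in [PS].

## 3. Proof

Put $\varepsilon=e^{-x}$. We may assume $\varepsilon<\frac14$, since otherwise there is nothing to prove. In particular $x>1$.

### Step 1. A supremum is bounded by one average

Write $\langle\cdot\rangle$ for averaging over independent, uniformly distributed auxiliary points.

**Lemma 1.** *Let $C\subseteq\{|u|\le r\}$ be a convex set of positive volume containing $0$. Let $F$ be $C^1$ on $C$, with $F(0)=0$. Let $w$ be uniform on $C$ and $v$ uniform on the unit ball. Then, for every $\lambda>0$,*
$$\sup_C|F|\le\frac{4.8\,r}{\lambda}\,(2p+\log M),\qquad M=\big\langle e^{\lambda v\cdot\nabla F(w)}\big\rangle .$$

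*Proof.* For $u\in C$ and $0<t\le1$, the point $(1-t)u+tw$ is uniform on a subset of $C$ of relative volume $t^p$. So for any measurable $h$ bounded below, Jensen's inequality gives
$$\big\langle h((1-t)u+tw)\big\rangle\le p\log(1/t)+\log\big\langle e^{h(w)}\big\rangle.\tag{4}$$

First apply (4) to the unit ball in place of $C$, with $t=1/e$, $u=y/|y|$ and $h(v)=\lambda v\cdot y$. With $\eta=(1-1/e)\lambda$, this gives
$$\eta|y|\le p+\log\langle e^{\lambda v\cdot y}\rangle\qquad\text{for all }y\in\mathbb R^p.$$
Exponentiating and averaging over $y=\nabla F(w)$ gives $\log\langle e^{\eta|\nabla F(w)|}\rangle\le p+\log M$.

Now apply (4) to $C$ with $h=\eta|\nabla F|$. Since $\int_0^1\log(1/t)\,dt=1$,
$$\big\langle|F(u)-F(w)|\big\rangle\le(|u|+r)\int_0^1\big\langle|\nabla F((1-t)u+tw)|\big\rangle\,dt\le\frac{|u|+r}{\eta}\,(2p+\log M).$$
Adding the same bound at $u=0$ gives $|F(u)|\le3r(2p+\log M)/\eta$. Finally, $3/(1-1/e)<4.8$. ∎

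### Step 2. The remainder, locally and globally

**Lemma 2.** *With probability at least $1-2\varepsilon$, every $u\in U$ satisfies $|R(u)|\le\rho(r)r^2$, where $r=\max(|u|,r_0)$.*

*Proof.* We may assume $\omega>0$. Fix $r$ and $t\ge1$ with $s:=z(t)\le\nu_0g(r)$. Apply Lemma 1 to $F=R$ on $C=U\cap\{|u|\le r\}$, with $\lambda=s/(\nu_0\omega r)$.

Since $v\cdot\nabla R(w)=\int_0^1v^\top\nabla^2R(\tau w)\,w\,d\tau$, Jensen's inequality, Fubini's theorem and (ED₂) give $\mathbb EM\le e^{s^2/2}$. By Markov's inequality,
$$\mathbb P(2p+\log M>s^2)\le e^{2p-s^2/2}\le e^{-t-2}.$$
Hence
$$\mathbb P\Big(\sup_{u\in U,\ |u|\le r}|R(u)|>4.8\,\nu_0\omega\,z(t)\,r^2\Big)\le e^{-t-2}.\tag{5}$$

Let $r_k=(5/4)^{k/2}r_0$. For each $k\ge0$ with $r_k\le\bar r$, use (5) with $r=\min(r_{k+1},\bar r)$ and $t=x+\log(r_k/r_0)$, as (S1) permits. Because $4.8\cdot\frac54=6$, this bounds $|R|$ by $\rho(r_k)r_k^2$ on $U\cap\{|u|\le r_{k+1}\}$. The failure probabilities sum to at most
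$$\varepsilon e^{-2}\sum_{k\ge0}(4/5)^{k/2}<2\varepsilon.$$
Given $u$, choose $k$ with $r_k\le\max(|u|,r_0)<r_{k+1}$, and use that $\rho$ is increasing. ∎

### Step 3. The score

**Lemma 3.** $\mathbb P(|\xi|>\frac98z_B)\le2\varepsilon$.

*Proof.* Rescale $\xi$ so that $\|B\|=1$. For an auxiliary vector $\gamma\sim N(0,I_p)$, let
$$\Phi(y)=\mathbb E_\gamma\Big[e^{\gamma\cdot y/\sqrt3}\,\mathbf 1\big\{|B^{1/2}\gamma|\le\sqrt3\,z(x)\big\}\Big].$$
By (ED₀), (S1) and the convexity of $-\log(1-t/3)$ on $[0,1]$,
$$\mathbb E\Phi(\xi)\le\mathbb Ee^{\gamma^\top B\gamma/6}=\det(I-B/3)^{-1/2}\le(3/2)^{\operatorname{tr}B/2}.$$

Let $|y|=h:=\frac98z_B$. Completing the square gives
$$\Phi(y)=e^{h^2/6}\,\mathbb P\big(|B^{1/2}(\gamma+y/\sqrt3)|\le\sqrt3\,z(x)\big)\ge\tfrac12e^{h^2/6}.$$
Indeed, $|B^{1/2}\gamma|\le\sqrt{2p}$ with probability at least $\frac12$ by Markov's inequality, and
$$\sqrt{2p}+h/\sqrt3\le\sqrt{2p}+\sqrt p+\sqrt{6x}\le\sqrt3\,z(x).$$

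The function $\Phi$ is even and convex, so it is nondecreasing along rays. The lower bound therefore holds for all $|y|\ge h$. Markov's inequality now gives
$$\mathbb P(|\xi|\ge h)\le2\,(3/2)^{\operatorname{tr}B/2}e^{-h^2/6}\le2\varepsilon,$$
because $h^2/6\ge0.21\operatorname{tr}B+x$ and $\frac12\log\frac32<0.21$. ∎

### Step 4. Comparison with the Gaussian

Fix a sample for which the bounds of Lemmas 2 and 3 both hold. This event has probability at least $1-4\varepsilon$. The rest of the proof is deterministic.

Let $\varphi$ be the density of $N(\xi,I_p)$, and let
$$f=(2\pi)^{-p/2}e^{\ell-|\xi|^2/2}\,\mathbf 1_U$$
be the unnormalised posterior density of $u$. Fix any unit vector $a\in\mathbb R^p$ and put $X=a\cdot(u-\xi)$.

**Inside $K$.** By Taylor's formula, (L₀) and Lemma 2, we have $|\ell(u)-\xi\cdot u+|u|^2/2|\le\Delta$. That is,
$$e^{-\Delta}\varphi\le f\le e^\Delta\varphi\quad\text{on }K.\tag{6}$$

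**Outside $K$.** For $r=|u|>r_0$, conditions (Lr) and (S2) give
$$\ell(u)\le-b(r)r^2+\tfrac98z_Br+\rho(r)r^2\le-\tfrac7{16}b(r)r^2\quad(u\in U),\qquad \xi\cdot u-\tfrac12r^2\le-\tfrac7{32}r^2 .$$
So both $f$ and $\varphi$ are at most $(2\pi)^{-p/2}e^{-|\xi|^2/2}e^{-7\beta(r)r^2/16}$.

The average of $X^2$ over the sphere $|u|=r$ is at most $r^2/p+|\xi|^2$. Also, $e^{-s/2}(c+s)\le c$ for $c\ge2$ and $s\ge0$. Thus, by (S3),
$$\int_{K^c}(2+X^2)\max(f,\varphi)\le T\le2\varepsilon e^{-\Delta}.\tag{7}$$

**Normalisation.** By (7), $f$ and $\varphi$ each have mass at most $\varepsilon e^{-\Delta}$ outside $K$. With (6), this gives
$$e^{-\Delta-2\varepsilon}\le e^{-\Delta}(1-\varepsilon)\le\int_Kf\le\int f\le e^{\Delta}+\varepsilon\le e^{\Delta+\varepsilon}.$$
So the posterior is proper. Let $\Pi_K$ be the posterior conditioned on $K$. Then
$$d\Pi_K\le e^\kappa\varphi\,du,\qquad d\Pi\ge e^{-\kappa}\varphi\,\mathbf 1_K\,du,\tag{8}$$
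$$\Pi(K^c)\le\frac{\varepsilon}{(1-\varepsilon)+\varepsilon}=\varepsilon,\qquad\int_{K^c}X^2\,d\Pi\le\frac{2\varepsilon}{1-\varepsilon}\le3\varepsilon .\tag{9}$$

**Probabilities.** For every Borel set $E\subseteq\mathbb R^p$, (7)–(9) give
$$e^{-\kappa}\int_E\varphi-\varepsilon\le\Pi(E)\le\Pi_K(E)+\varepsilon\le e^\kappa\int_E\varphi+\varepsilon.\tag{10}$$

**Mean.** Let $\mu=\int X\,d\Pi$ and $c=\int X\,d\Pi_K$. Under $\varphi$, the variable $X$ is standard normal. By Jensen's inequality and (8),
$$e^{c^2}\le\int e^{cX}d\Pi_K\le e^{\kappa+c^2/2},$$
so $c^2\le2\kappa$. The variable equal to $c$ on $K$ and to $X$ outside $K$ has posterior mean $\mu$. Its second moment bounds $\mu^2$, so by (9),
$$\mu^2\le2\kappa+3\varepsilon.\tag{11}$$

**Variance.** Let $\gamma_1,\gamma_2$ be independent standard normal variables, and let $s\ge0$. Since $\gamma_1^2+\gamma_2^2$ is exponential with mean $2$,
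$$\mathbb E(\gamma_1^2-s)_+\le\tfrac12\,\mathbb E(\gamma_1^2+\gamma_2^2-s)_+=e^{-s/2}.$$
Taking $s=2\kappa$ and using (8) and (9), we obtain
$$\operatorname{Var}_\Pi X\le\int X^2d\Pi_K+3\varepsilon\le2\kappa+e^\kappa\,\mathbb E(\gamma_1^2-2\kappa)_++3\varepsilon\le1+2\kappa+3\varepsilon.\tag{12}$$
In the other direction, $(X-\mu)^2\le(1+\mu^2)(1+X^2)$. So (8) and (7) give
$$\operatorname{Var}_\Pi X\ge e^{-\kappa}\int_K(X-\mu)^2\varphi\ge e^{-\kappa}(1+\mu^2)(1-2\varepsilon)\ge1-\kappa-2\varepsilon.\tag{13}$$

**Projection.** Let $Q=\breve DJD^{-1}$. Then $QQ^\top=I_q$ and $\breve D(\theta-\theta^\circ)=Q(u-\xi)$.

Apply (11)–(13) with $a=Q^\top a'$ for all unit vectors $a'\in\mathbb R^q$. Since $2\kappa+3\varepsilon=4\Delta+7\varepsilon$, this gives (1). Apply (10) with $E=\{u:Q(u-\xi)\in A\}$. This gives (2), and (8) gives the assertion about $\Pi_K$. ∎

## 4. Complements

Nothing in this section is used in the proof.

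### Why the printed statement needs repair

In all three examples, $p=q=1$ and $D=1$.

**Example A: the additive term in (2).** Let $U=\mathbb R$ and $\ell(u)=\xi u+m(u)$, with $\xi\sim N(0,1)$. Choose $m$ smooth, equal to $-u^2/2$ on $K$, at most $-u^2/4$ everywhere, and equal to $-u^2/4$ for $|u|\ge2r_0$.

For large $r_0$, all hypotheses hold with $\omega=\delta=\Delta=0$ and $b=\frac14$. For large $u$, the ratio of the posterior density to $\varphi$ is a constant times $e^{u^2/4}$. Hence, for every sample,
$$\frac{\Pi(\theta-\theta^\circ\ge t)}{\mathbb P(\gamma\ge t)}\to\infty\qquad(t\to\infty).$$
No purely multiplicative upper bound is possible.

**Example B: the factor $r$ in (S2).** The printed condition is
$$z_B+6\nu_0\omega\,z_{\mathbb H}\big(x+\log(2r/r_0)\big)\le br/2\qquad(r\ge r_0).$$
It holds for all large $r_0$, uniformly in $\omega\le1$.

Take a smooth function $\chi$ with $0\le\chi\le1$, supported in $(1,4)$ and equal to $1$ on $[2,3]$. Let $Y_k$ be i.i.d., equal to $1$ with probability $\alpha\le\frac12$ and to $-\alpha/(1-\alpha)$ otherwise. On $U=\mathbb R$, put
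$$\ell(u)=-\frac{u^2}2\Big(1-\sum_{k\ge0}Y_k\,\chi\big(u/(4^kr_0)\big)\Big).$$
Then $m=-u^2/2$, $\xi=0$, $\delta=0$ and $b=\frac12$. At each point, $R''$ is a single $Y_k$ times a coefficient bounded by a constant depending only on $\chi$.

For any $s>0$, we have $\mathbb Ee^{\lambda Y_k}\le e^{s^2\lambda^2/2}$ for all $\lambda$ once $\alpha$ is small enough. For $|\lambda|\ge2/s^2$, this follows from $|Y_k|\le1$. For smaller $|\lambda|$, it follows from $\mathbb Ee^{\lambda Y_k}\le1+\alpha\lambda^2e^{|\lambda|}$.

Thus (ED₂) holds for all $\lambda$, with $\omega$, and hence $\Delta$, as small as we like. But almost surely infinitely many $Y_k$ equal $1$. Then $\ell=0$ on a set of infinite length, and the posterior is improper.

**Example C: the roles of $g$ and $\nu_0$.** Let $U=K$ and $\ell(u)=\xi u-u^2/2$, so that $\Delta=0$. Let $\xi=\pm2r_0$ with probability $1/(8r_0^2)$ each, and $\xi=0$ otherwise. Then $\operatorname{Var}\xi=1$.

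With $V^2=2$, condition (ED₀) holds for $\nu_0=1$ and small $g$. It also holds for large $\nu_0$ and every $g$. If we dropped either (S1) or the factor $\nu_0^2$ in $B$, we could therefore take $r_0^2=C_0x$ for $x\ge1$, with an absolute constant $C_0$. But $|\bar\theta-\theta^\circ|\ge r_0$ with probability $1/(4r_0^2)$, which exceeds $4e^{-x}$ for large $x$. So (1) would fail, also with the constants of [PS].

### The term of $z_{\mathbb H}$ that depends on $g$

The same proof accounts for this term. Suppose that $\nu_0\ge1$ and $g(r)\ge g\ge\sqrt{2t}$. In Step 2, take $s=\min(g,z(t))$. Markov's inequality then gives (5) with $z(t)$ replaced by
$$\frac{2p+t+2}{s}+\frac s2\le z(t)+\frac{4p}{g}\le z_{\mathbb H}(t).$$
So, with $z_{\mathbb H}$ in the definition of $\rho$, the theorem also holds when (S1) is replaced by
$$\nu_0\ge1,\qquad g(r)\ge g\ge\sqrt{2x+2\log(\bar r/r_0)}.$$
In this version, $z_B$ is any number for which the conclusion of Lemma 3 holds.

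### Sources of the ideas

Lemma 1 is an exponential form of Morrey's averaging argument, in the spirit of Garsia, Rodemich and Rumsey [GRR]. Sobolev embeddings are an established tool for likelihood fields in fixed dimension; see [Y]. The point here is to get the right dependence on $p$, with an explicit constant.

Inequality (4) is a special case of the variational, or PAC-Bayesian, inequality. See [Z] for its use in place of nets and chaining, and [LPC] for averaging over directions. Lemma 3 uses the Gaussian linearisation of [HKZ], truncated as in [SZ]. The bound on the mean is the standard Laplace-transform argument behind transport-entropy inequalities.
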